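\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\calc{\mathcal{C}}
\def\calm{\mathcal{M}}
\def\calo{\mathcal{O}}
\def\calt{\mathcal{T}}
\def\cs{\mathbin{\#}}
\def\spt{\mathfrak{t}}
\DeclareMathOperator{\cfk}{CFK}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Knot reversal and $d$--invariants]{Reversal of topologically slice knots is detected by $d$--invariants alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calt$ be the smooth concordance group of topologically slice knots. Kim and Livingston proved that $\calt$ has infinite rank modulo the classes fixed by string reversal and the classes of knots with trivial Alexander polynomial. We give a short proof. It uses genus one knots for which the $d$--invariants of the 3--fold branched cover are positive on one eigenspace of the deck transformation and negative on the other. Both signs come from a single inequality, applied to two curves on a Seifert surface.
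\end{abstract}

\maketitle

\section{Introduction}

Changing the string orientation of a knot $K\subset S^3$ produces its \emph{reverse}, $\rho(K)$. Trotter~\cite{Trotter} found the first knots that are not isotopic to their reverses. Reversal descends to an involution $\rho$ of the smooth concordance group $\calc$, and work of Livingston~\cite{Livingston}, completed by Kirk and Livingston~\cite{KirkLivingston}, shows that this involution is not the identity.

Those arguments obstruct topological concordance, so they say nothing about the subgroup $\calt\subset\calc$ of topologically slice knots. That case was settled by Kim and Livingston~\cite{KL}. Write $\Fix(\rho)$ for the subgroup of $\calt$ fixed by $\rho$.

\begin{theorem}[Kim--Livingston]\label{thm:main}
There is a free abelian subgroup of infinite rank in $\calt/\Fix(\rho)$.
\end{theorem}

They deduce this from a stronger statement, which involves the subgroup $\calt_\Delta\subset \calt$ of classes of knots with Alexander polynomial one.

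\begin{theorem}[Kim--Livingston]\label{thm:main2}
There is a free abelian subgroup of infinite rank in $\calt/(\Fix(\rho)+\calt_\Delta)$.
\end{theorem}

The proof in~\cite{KL} uses Casson--Gordon invariants to eliminate all but one of the invariant metabolizers of a 3--fold branched cover, and a Heegaard Floer $d$--invariant to eliminate the last. The nonvanishing of that $d$--invariant comes from computations of Cochran--Harvey--Horn~\cite{CHH} and Cha~\cite{Cha}, transferred to the knots at hand by results on $\nu^+$--equivalence~\cite{KKK, Sato}. The infinite family is selected by a sieve theorem~\cite{LemkeOliver}.

This paper proves Theorem~\ref{thm:main2} with none of these ingredients. For suitable primes $p$, the $p$--torsion in the homology of the 3--fold branched cover of a knot $K$ is the sum of two eigenspaces. Suppose that the $d$--invariant vanishes at zero, is positive on the rest of one eigenspace, and is negative on the rest of the other. Passing from $K$ to $-\rho(K)$ exchanges the eigenspaces and also changes the sign of $d$. Every positive multiple of $K\cs-\rho(K)$ therefore has the same pattern of signs as $K$, and a slice knot cannot have this pattern.

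To produce the signs we prove an inequality, Theorem~\ref{thm:curve}, by which a simple closed curve on a genus one Seifert surface bounds the $d$--invariants of the cover. An unknotted curve with negative self-linking gives upper bounds. A curve with positive self-linking gives lower bounds, once enough Whitehead doubles have been tied in it. From Floer theory we need only formal properties, the Ozsv\'ath--Szab\'o inequality for definite four-manifolds, the surgery formula for knots in $S^3$, and the knot complex of the Whitehead double of the trefoil.

Several of the ideas are borrowed. The use of eigenspaces to detect reversal goes back to~\cite{Livingston, KirkLivingston}. Our knots are twisted variants of those in~\cite{CHH, KL}, and we separate them by primes as in~\cite{KL}. Normalizing $d$ in order to work modulo $\calt_\Delta$, and tying many Whitehead doubles in a band, are devices of Hedden--Livingston--Ruberman~\cite{HLR}. Definite cobordisms are used to estimate $d$--invariants of higher covers in~\cite{CHH, Cha}. The method of removing knot traces from a four-manifold to leave a definite complement is familiar from~\cite{BL}, for example. Reading invariants of a cover from curves on a genus one surface follows the example of Gilmer~\cite{Gilmer}. Finally, Lemma~\ref{lem:absorb} is a weak form of a theorem of Sato~\cite{Sato}; we include a direct proof.

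\smallskip

\noindent{\it Outline.} Section~\ref{sec:obstructions} lists the results we quote and shows that the pattern of signs obstructs slicing. Section~\ref{sec:single} proves the inequality and constructs a knot with that pattern. Section~\ref{sec:family} assembles an infinite family and proves the two theorems. Appendix~\ref{sec:appendix} contains the proof of Lemma~\ref{lem:absorb}.

\section{Slicing obstructions}\label{sec:obstructions}

Manifolds are smooth and oriented, and \emph{slice} means smoothly slice. We write $-K$ for the concordance inverse of $K$. Thus $-\rho(K)$ is obtained from $K$ by reversing only the orientation of $S^3$.

\subsection{Heegaard Floer invariants}

Ozsv\'ath and Szab\'o~\cite{OS} assign a rational number $d(Y,\mathfrak{s})$ to a rational homology sphere $Y$ with a Spin$^c$--structure $\mathfrak{s}$. It is additive under connected sum, is unchanged by conjugation of $\mathfrak s$, and changes sign with the orientation of $Y$.

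\begin{theorem}[{\cite[Theorem 9.6]{OS}}]\label{thm:OS}
Let $Z$ be a compact, connected, negative definite four-manifold with $b_1(Z)=0$, whose boundary components $Y_j$ are rational homology spheres. Every Spin$^c$--structure $\spt$ on $Z$ satisfies
\[
c_1(\spt)^2+b_2(Z)\le 4\sum_j d(Y_j,\spt|_{Y_j}).
\]
\end{theorem}

The cited statement has connected boundary; one reduces to that case by deleting neighborhoods of arcs joining the $Y_j$. Applied with both orientations, the theorem shows that $d$ vanishes on any Spin$^c$--structure that extends over a rational homology ball.

Each knot $C$ has an invariant $V_0(C)\in\Z_{\ge0}$, which is zero for the unknot. When $V_0(C)=0$, the surgery formula of Ni and Wu~\cite[Proposition 1.6]{NiWu} says that positive surgeries on $C$ have the same $d$--invariants as those on the unknot. The latter are given in~\cite[Proposition 4.8]{OS}, and the outcome is as follows. The \emph{$n$--trace} of $C$ is $B^4$ with an $n$--framed 2--handle attached along $C$.

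\begin{theorem}\label{thm:NW}
Suppose $V_0(C)=0$ and $n>0$, and let $T$ be the $n$--trace of $C$. Let $\spt$ be a Spin$^c$--structure on $T$, and let $k$ be the value of $c_1(\spt)$ on a generator of $H_2(T)$. If $|k|\le n$, then
\[
4d(\partial T,\spt|_{\partial T})=k^2/n-1.
\]
\end{theorem}

The next lemma, proved in Appendix~\ref{sec:appendix}, lets us arrange the hypothesis $V_0=0$.

\begin{lemma}\label{lem:absorb}
For every knot $C$ there is a topologically slice knot $J$ with $V_0(C\cs J)=0$.
\end{lemma}

\subsection{Obstructions}

Let $Y(K)$ be the 3--fold cyclic cover of $S^3$ branched over $K$, and let $H(K)$ be the finite group $H_1(Y(K))$. The oriented meridian of $K$ determines a generator $t$ of the deck group. By transfer, $1+t+t^2$ annihilates $H(K)$. Thus $H(K)$ is a module over
\[
\calo=\Z[\zeta],\qquad \zeta=\tfrac12(-1+\sqrt{-3}),
\]
with $\zeta$ acting as $t$.

Suppose that $|H(K)|$ is odd. For each $h\in H(K)$, exactly one Spin$^c$--structure on $Y(K)$ has first Chern class Poincar\'e dual to $2h$. Denote its $d$--invariant by $d(K,h)$, and set
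\[
\bar d(K,h)=d(K,h)-d(K,0).
\]
The following obstruction is standard; see~\cite{GRS, HLR}.

\begin{theorem}\label{thm:obstruct}
If $K$ is slice and $|H(K)|$ is odd, then $\bar d(K,\cdot)$ vanishes on an $\calo$--submodule $\calm\subset H(K)$ with $|\calm|^2=|H(K)|$.
\end{theorem}

\begin{proof}
Let $W$ be the 3--fold cover of $B^4$ branched over a slice disk, and let $\calm$ be the kernel of $H(K)\to H_1(W)$. By~\cite{CG}, $W$ is a rational homology ball and $|\calm|^2=|H(K)|$. Since $t$ extends over $W$, the kernel is a submodule.

Poincar\'e duality identifies $\calm$ with the image of $H^2(W)\to H^2(Y(K))$. The Chern classes of the Spin$^c$--structures that extend over $W$ therefore form a coset of $2\calm$ in $\calm$. As $|\calm|$ is odd, this coset is all of $\calm$. Hence $d(K,h)=0$ for every $h\in\calm$, including $h=0$.
\end{proof}

\subsection{Reversal and the sign condition}

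Fix a prime $p$ and an element $\nu\in\calo$ such that $\nu+\bar\nu=1$ and $p$ divides $\nu\bar\nu$. The $p$--torsion of $H(K)$ is the sum of the two eigenspaces
\[
H^+(K)=\{h : ph=0,\ \nu h=0\},\qquad H^-(K)=\{h : ph=0,\ \bar\nu h=0\}.
\]
Indeed, if $ph=0$, then $h=\bar\nu h+\nu h$ with $\bar\nu h\in H^+(K)$ and $\nu h\in H^-(K)$.

We say that $K$ satisfies the \emph{sign condition} at $(p,\nu)$ if $|H(K)|$ is odd and
\[
\bar d(K,h)>0\ \text{ for } 0\ne h\in H^+(K),\qquad \bar d(K,h)<0\ \text{ for } 0\ne h\in H^-(K).
\]

\begin{theorem}\label{thm:sign}
Suppose that $K$ satisfies the sign condition at $(p,\nu)$ and that $p$ divides $|H(K)|$. Let $L$ be a knot with $|H(L)|$ odd and prime to $p$. Then $r(K\cs-\rho(K))\cs L$ is not slice for any $r>0$.
\end{theorem}

\begin{proof}
Reversing the orientation of $S^3$ reverses both the orientation of $Y(K)$ and the meridian of $K$. It therefore negates $\bar d$ and replaces $t$ by $t^{-1}$, so that $H^\pm(-\rho(K))=H^\mp(K)$. It follows that $-\rho(K)$ satisfies the sign condition. So does $L$, vacuously. The condition is preserved by connected sum, because the groups $H^\pm$ and the function $\bar d$ are additive and $\bar d$ vanishes at zero. Thus it holds for $K'=r(K\cs-\rho(K))\cs L$.

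Suppose that $K'$ is slice. Since $p$ divides $|H(K')|$, the submodule $\calm$ of Theorem~\ref{thm:obstruct} contains an element $h$ of order $p$. One of $\bar\nu h$ and $\nu h$ is nonzero. That element lies in $\calm$ and in $H^+(K')$ or $H^-(K')$, which contradicts the sign condition.
\end{proof}

\section{A single example}\label{sec:single}

Call a pair of integers $(p,l)$ \emph{admissible} if $p$ is a prime, $p$ divides $N(l)=3l^2+3l+1$, and $l\ge 20p^2$. The pair $(7,981)$ is an example. Fix an admissible pair and put
\[
m=2l+1,\qquad \nu=\tfrac12(1+m\sqrt{-3})\in\calo .
\]
Then $\nu+\bar\nu=1$ and $\nu\bar\nu=N(l)$, an odd multiple of $p$.

Form a genus one surface $F_0\subset S^3$ from a disk and two bands. Arrange that the cores of the bands close up to unknotted curves $a$ and $b$, and that the Seifert form $\theta(x,y)=\lk(x,y^+)$ is
\[
\begin{pmatrix}\theta(a,a)&\theta(a,b)\\ \theta(b,a)&\theta(b,b)\end{pmatrix}
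=\begin{pmatrix}0&l+1\\ l&-p\end{pmatrix}.
\]
This is done by winding one band $l$ times around the other and putting $p$ full twists in the $b$--band.

Three Dehn twists about $b$ carry $a$ to a simple closed curve $c\subset F_0$ in the class $a+3b$, which runs exactly once along the $a$--band. Let $C_0$ be the knot type of $c$. By Lemma~\ref{lem:absorb}, there is a topologically slice knot $J$ with $V_0(C_0\cs J)=0$. Tie $J$ in the $a$--band without changing the Seifert form, and call the new surface $F$. On $F$ we have three curves:
\begin{itemize}
\item $a$ has knot type $J$ and self-linking $0$;
\item $b$ is unknotted and has self-linking $-p<0$;
\item $c$ has knot type $C_0\cs J$ and self-linking $3m-9p>0$.
\end{itemize}

Let $K(p,l)=\partial F$, with the string orientation specified in Section~\ref{subsec:homology}. Surgery on $F$ along a locally flat slice disk for $a$ produces a locally flat slice disk for $\partial F$. Hence $K(p,l)\in\calt$. For the rest of this section we write $K=K(p,l)$.

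\begin{theorem}\label{thm:single}
The group $H(K)$ has order $N(l)^2$, and $K$ satisfies the sign condition at $(p,\nu)$.
\end{theorem}

The proof occupies the next three subsections.

\subsection{The homology of the branched cover}\label{subsec:homology}

We recall the usual model for the cover of $B^4$ branched over a pushed-in Seifert surface~\cite{Kauffman}. Choose disjoint arcs $I_0,I_1,I_2\subset\partial D^2$ such that rotation through $2\pi/3$ takes $I_j$ to $I_{j+1}$, with indices modulo 3. Take three copies $B_j$ of $B^4$, each with a bicollar $F\times[-1,1]$ in its boundary. Glue this bicollar to $F\times I_j\subset F\times D^2$, running along $I_j$ counterclockwise. The result is
\[
X=(F\times D^2)\cup B_0\cup B_1\cup B_2,
\]
which we orient compatibly with the $B_j$. The rotation acts on $X$ with quotient $B^4$, and the branch set $F\times 0$ is a pushed-in copy of $F$. So $\partial X=Y(K)$. We give $K$ the string orientation for which this rotation is $t$.

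Up to homotopy, $X$ is $F$ with three cones attached, so it is simply connected. For a cycle $x$ on $F$, let $x_j$ be the cone on $x$ in $B_j$, extended radially to $F\times0$. Then $x\otimes\zeta^j\mapsto x_j-x_{j+1}$ is an isomorphism of $\calo$--modules $H_1(F)\otimes\calo\to H_2(X)$. Two such classes can be routed through $F\times D^2$ along disjoint chords of $D^2$. They then meet only in the balls, where intersection numbers are linking numbers. This gives
\begin{equation}\label{eq:seifert}
(x\otimes1)\cdot(y\otimes1)=\theta(x,y)+\theta(y,x),\qquad (x\otimes 1)\cdot(y\otimes\zeta)=-\theta(x,y).
\end{equation}
In particular, the intersection form is even.

Write $(u,v)$ for $a\otimes u+b\otimes v$. This identifies $\Lambda=H_2(X)$ with $\calo^2$ and $H_2(X;\R)$ with $\C^2$. Set
\[
\mu=\frac{2\nu}{\sqrt{-3}}=m+\frac1{\sqrt{-3}},\qquad\text{so that}\qquad m<|\mu|<m+1.
\]
The intersection form is
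\begin{equation}\label{eq:form}
(u,v)\cdot(u',v')=\re\big(\mu\, u\,\overline{v'}+\mu\, u'\,\overline{v}-2p\,v\,\overline{v'}\big).
\end{equation}
To check this, note that both sides are symmetric and $\zeta$--invariant. The right side satisfies~\eqref{eq:seifert} because $\re\mu=2l+1$, $\re(\mu\bar\zeta)=-(l+1)$ and $\re(\mu\zeta)=-l$.

The form is nondegenerate and vanishes on $\C\times0$, so $b^+(X)=b^-(X)=2$. Let $\Lambda^*\subset\C^2$ be the lattice dual to $\Lambda$. Then $\Lambda^*=H_2(X,\partial X)$ and $H(K)=\Lambda^*/\Lambda$. We write $[\xi]\in H(K)$ for the class of $\xi\in\Lambda^*$.

\begin{lemma}\label{lem:homology}
The order of $H(K)$ is $N(l)^2$. Each element of $H^+(K)$ has the form $[(u,0)]$ with $u\in\frac1p\calo$, and each element of $H^-(K)$ has the form $[(0,v)]$ with $v\in\frac1p\calo$.
\end{lemma}

\begin{proof}
The lattice dual to $\calo$ under the pairing $\re(z\bar w)$ is $\frac{2}{\sqrt{-3}}\calo$. So by~\eqref{eq:form},
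\[
\Lambda^*=\{(u,v) : \nu u-p\sqrt{-3}\,v\in\calo,\ \ \bar\nu v\in\calo\}.
\]
This is the preimage of $\calo^2$ under a linear map of real determinant $|\nu|^4=N(l)^2$, which gives the order.

If $p[(u,v)]=0$, then $u,v\in\frac1p\calo$, and the conditions defining $\Lambda^*$ become $\nu u\in\calo$ and $\bar\nu v\in\calo$. If $\nu$ also annihilates $[(u,v)]$, then $v=\nu v+\bar\nu v\in\calo$. If $\bar\nu$ annihilates it, then $u=\nu u+\bar\nu u\in\calo$.
\end{proof}

\subsection{Heegaard Floer bounds from curves on the surface}

\begin{theorem}\label{thm:curve}
Let $e\subset F$ be a simple closed curve with knot type $C$ and self-linking $n=\theta(e,e)\neq0$. Suppose that $\xi\in\Lambda^*$ satisfies
\begin{equation}\label{eq:short}
|\xi\cdot(e\otimes\zeta^j)|\le|n|\qquad\text{for } j=0,1,2.
\end{equation}
\begin{enumerate}
\item If $n>0$ and $V_0(C)=0$, then $d(K,[\xi])\ge\xi\cdot\xi$.
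\item If $n<0$ and $V_0(-\rho(C))=0$, then $d(K,[\xi])\le\xi\cdot\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (1). The same argument with the orientations of $S^3$ and $X$ reversed proves (2). Attach an outer collar to $X$, so that the constructions below take place in its interior.

\smallskip

\noindent{\bf Three disjoint traces.} Let $A=e\times[-1,1]$ be an annular neighborhood of $e$ in $F$. Then $A\times D^2=e\times D^3$, where $D^3=[-1,1]\times D^2$. Let $X^\circ$ be the closure of its complement in $X$, and perform surgery:
\[
X'=X^\circ\cup_{e\times S^2}(D^2\times S^2).
\]
Since $X$ is simply connected, $X'$ is the connected sum of $X$ with an $S^2$--bundle over $S^2$. Thus $b_1(X')=0$ and $b^+(X')=b^-(X')=3$.

The sets $\Delta_j=[-1,1]\times I_j$ are disjoint disks in $S^2=\partial D^3$. The product $D^2\times\Delta_j$ is a 2--handle attached to $B_j$ along $A\times I_j$, that is, along $e$ with the framing given by $F$. So the three sets
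\[
T_j=B_j\cup(D^2\times\Delta_j)\subset X'
\]
are disjoint copies of the $n$--trace of $C$. Their boundaries are rational homology spheres, and together they span a positive definite subspace of rank three in $H_2(X';\Q)$. Therefore the complement $Z$ of their interiors is negative definite, with $b_1(Z)=0$ and $b_2(Z)=3$.

Let $\sigma_j\in H_2(T_j)$ be the generator formed from the cone on $e$ and the core of the handle. Orient the sphere $S=0\times S^2$ so that $S\cdot\sigma_j=1$ for all $j$. The class $\sigma_j-\sigma_{j+1}$ is represented in $X^\circ$ by two cones joined by an annulus in $e\times S^2$. In $X$, the same cycle represents $e\otimes\zeta^j$.

\smallskip

\noindent{\bf A Spin$^c$--structure.} The form on $X$ is even and $X$ is simply connected, so there is a Spin$^c$--structure $\spt$ on $X$ with $c_1(\spt)$ dual to $2\xi$. Its restriction to $\partial X$ is the one that defines $d(K,[\xi])$. The map $H^2(D^2\times S^2)\to H^2(e\times S^2)$ is onto, so $\spt|_{X^\circ}$ extends to a Spin$^c$--structure $\spt'$ on $X'$. The integers $k_j=\langle c_1(\spt'),\sigma_j\rangle$ satisfy
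\[
k_j\equiv n \pmod 2,\qquad k_j-k_{j+1}=2\,\xi\cdot(e\otimes\zeta^j).
\]
By~\eqref{eq:short}, any two of them differ by at most $2n$. Twisting $\spt'$ by the class dual to $S$ adds $2$ to every $k_j$ and does not change $\spt'|_{X^\circ}$. We may thus assume that the least $k_j$ is $-n$, and then $|k_j|\le n$ for all $j$.

We claim that $c_1(\spt')^2=4\,\xi\cdot\xi$. The sphere $S$ is homologous to a sphere in $X^\circ$ that bounds a ball in $X$, so $c_1(\spt')$ vanishes on $S$. The rational homology class dual to $c_1(\spt')$ is therefore orthogonal to $S$, and so it comes from a class $z\in H_2(X^\circ;\Q)$. The structures $\spt$ and $\spt'$ agree on $X^\circ$, and $H_2(X^\circ)\to H_2(X)$ is onto. Hence $z$ maps to $2\xi$ in $H_2(X;\Q)$. Both $c_1(\spt')^2$ and $4\,\xi\cdot\xi$ thus equal $z\cdot z$.

\smallskip

\noindent{\bf The inequality.} The boundary of $Z$ consists of $Y(K)$ and the three manifolds $-\partial T_j$, and
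\[
c_1(\spt'|_Z)^2=4\,\xi\cdot\xi-\sum_j \frac{k_j^2}{n}.
\]
Theorems~\ref{thm:OS} and~\ref{thm:NW} now give
\[
4\,\xi\cdot\xi-\sum_j\frac{k_j^2}{n}+3\ \le\ 4d(K,[\xi])-\sum_j\Big(\frac{k_j^2}{n}-1\Big).
\]
This simplifies to $\xi\cdot\xi\le d(K,[\xi])$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}

Lemma~\ref{lem:homology} gives the order of $H(K)$, which is odd. Part (1) of Theorem~\ref{thm:curve} applies to the curve $c$, and part (2) applies to the curve $b$. Taking $\xi=0$ in both shows that $d(K,0)=0$. Thus $\bar d=d$.

If $z\in\C$ has least modulus in its coset of $\calo$, then it lies in the hexagon $|\re(z\bar\zeta^{j})|\le\frac12$, $j=0,1,2$. In particular, $|z|\le1/\sqrt3$.

\smallskip

\noindent{\bf The invariant is negative on $H^-(K)\setminus\{0\}$.} By Lemma~\ref{lem:homology}, a nonzero $h\in H^-(K)$ is represented by $\xi=(0,v)$, where $v\ne0$ has least modulus in its coset. By~\eqref{eq:form},
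\[
|\xi\cdot(b\otimes\zeta^j)|=2p\,|\re(v\bar\zeta^{j})|\le p.
\]
So~\eqref{eq:short} holds for the curve $b$, and $d(K,h)\le\xi\cdot\xi=-2p|v|^2<0$.

\smallskip

\noindent{\bf The invariant is positive on $H^+(K)\setminus\{0\}$.} A nonzero $h\in H^+(K)$ is represented by $(u,0)$, where $u\in\frac1p\calo$ is nonzero and has least modulus in its coset. Then $1/p\le|u|\le1/\sqrt3$. Choose a sixth root of unity $\epsilon$ whose argument is within $\pi/6$ of that of $\mu u$. Since $\epsilon\in\calo$, the element $\xi=(u,\epsilon)$ also represents $h$.

We have $c\otimes\zeta^j=(\zeta^j,3\zeta^j)$, so~\eqref{eq:form} gives
\[
|\xi\cdot(c\otimes\zeta^j)|\le3|\mu||u|+|\mu|+6p\le(1+\sqrt3)(m+1)+6p\le 3m-9p.
\]
The last step holds because $m>40p^2\ge80p$, and hence $(2-\sqrt3)m>m/4>15p+3$. So~\eqref{eq:short} holds for the curve $c$, and
\[
d(K,h)\ge\xi\cdot\xi=2\re(\mu u\bar\epsilon)-2p\ge\sqrt3\,|\mu||u|-2p>\frac mp-2p>0.
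\]
This completes the proof of Theorem~\ref{thm:single}.\qed

\section{An infinite family of knots}\label{sec:family}

We choose admissible pairs $(p_s,l_s)$, $s\ge1$, by Euclid's argument. Let $P$ be the product of the numbers $N(l_i)$ with $i<s$, so that $P=1$ when $s=1$. Let $p_s$ be any prime factor of $N(P)=3P^2+3P+1$. Choose $l_s\ge20p_s^2$ with $l_s\equiv P \pmod{p_s}$. Then $p_s$ divides $N(l_s)$, so the pair is admissible. Moreover $p_s$ does not divide $P$.

Put $K_s=K(p_s,l_s)$. By Theorem~\ref{thm:single}, every $|H(K_s)|$ is odd. The prime $p_s$ divides $|H(K_s)|$ and does not divide $|H(K_i)|$ for $i<s$.

\begin{theorem}\label{thm:family}
The knots $K_s$ are linearly independent in $\calt/(\Fix(\rho)+\calt_\Delta)$.
\end{theorem}

\begin{proof}
Suppose that $\sum_{i=1}^s r_iK_i$ lies in $\Fix(\rho)+\calt_\Delta$, with $r_s\neq0$. After changing all signs if necessary, we may assume $r_s>0$. The homomorphism $1-\rho$ annihilates $\Fix(\rho)$ and maps $\calt_\Delta$ into itself. So there is a knot $L_0$ with Alexander polynomial one such that
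\[
r_s\big(K_s\cs-\rho(K_s)\big)\cs L\quad\text{is slice, where}\quad L=L_0\cs\Big(\mathop{\#}_{i<s}\,r_i\big(K_i\cs-\rho(K_i)\big)\Big).
\]
Since $|H(L_0)|=|\Delta_{L_0}(\zeta)|^2=1$, the order of $H(L)$ is odd and prime to $p_s$. By Theorem~\ref{thm:single}, the knot $K_s$ satisfies the sign condition at $p_s$. This contradicts Theorem~\ref{thm:sign}.
\end{proof}

Theorem~\ref{thm:main2} follows. The $K_s$ are then also independent in $\calt/\Fix(\rho)$, which proves Theorem~\ref{thm:main}.

\appendix

\section{Whitehead doubles}\label{sec:appendix}

Let $D$ be the untwisted, positively clasped Whitehead double of the right-handed trefoil $T_{2,3}$. Every multiple of $D$ has Alexander polynomial one, and so is topologically slice by Freedman's theorem~\cite{FQ}. Lemma~\ref{lem:absorb} is therefore a consequence of the following.

\begin{lemma}\label{lem:app}
For every knot $C$ there is an integer $r>0$ such that $V_0(C\cs-2rD)=0$.
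\end{lemma}

We use the knot complex $\cfk^\infty$ over $\mathbb F_2$, with its two filtrations $(i,j)$~\cite{OSknots}. Connected sum corresponds to tensor product, and the concordance inverse corresponds to the dual complex. The homology in grading zero is $\mathbb F_2$, and we call a cycle representing its nonzero element a \emph{generating cycle}. Each of the subcomplexes $\{i\le0\}$ and $\{j\le0\}$ contains a generating cycle. By the definition of $V_0$, it vanishes exactly when $\{i\le0,\,j\le0\}$ contains one.

By~\cite[Proposition 6.1]{HKL}, $\cfk^\infty(D)$ is filtered homotopy equivalent to the direct sum of $\cfk^\infty(T_{2,3})$ and an acyclic complex. Dualizing, we find that $\cfk^\infty(-D)$ has a generating cycle $x+y$, with $x$ in filtration level $(0,-1)$ and $y$ in filtration level $(-1,0)$.

\begin{proof}[Proof of Lemma~\ref{lem:app}]
In $\cfk^\infty(C)$, choose generating cycles $z_1\in\{i\le0\}$ and $z_2\in\{j\le0\}$, and a chain $w$ with $\partial w=z_1+z_2$. Choose $r>0$ so that all three lie in $\{i\le r,\,j\le r\}$.

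Expand the generating cycle $(x+y)^{\otimes 2r}$ of $\cfk^\infty(-2rD)$ as $g_1+g_2$, where $g_1$ is the sum of the monomials with at least $r$ factors $x$. Then
\[
g_1\in\{i\le0,\,j\le-r\},\qquad g_2\in\{i\le-r,\,j\le0\}.
\]
The chain $\partial g_1=\partial g_2$ lies in both subcomplexes, and hence in $\{i\le-r,\,j\le-r\}$. Now consider
\[
z_1\otimes(g_1+g_2)+\partial(w\otimes g_2)=z_1\otimes g_1+z_2\otimes g_2+w\otimes\partial g_2.
\]
The left side is a generating cycle for $C\cs-2rD$, and each term on the right lies in $\{i\le0,\,j\le0\}$.
\end{proof}

\end{document}
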